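\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\def\NN{{\mathbb N}}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\ord}{ord}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{Algebraic series and leading coefficients\\ over nonclosed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Suppose that $\sigma$ is a formal power series in $x_1,\ldots,x_n$ whose coefficients are algebraic over a field $k$. The series itself need not be algebraic over $k((x_1,\ldots,x_n))$, the quotient field of $k[[x_1,\ldots,x_n]]$. Cutkosky and Kashcheyeva showed that the field generated by the coefficients decides whether it is. The purpose of this note is to give a short and elementary proof of their theorem \cite[Theorem 1.1]{CK}.

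\begin{Theorem}[Cutkosky and Kashcheyeva]\label{intro}
Suppose that $\sigma\in\overline k[[x_1,\ldots,x_n]]$, where $\overline k$ is an algebraic closure of a field $k$ of characteristic $p\ge0$. Let $L$ be the field obtained by adjoining the coefficients of $\sigma$ to $k$. Then the following are equivalent.
\begin{enumerate}
\item[(a)] $\sigma$ is algebraic over $k((x_1,\ldots,x_n))$.
\item[(b)] For some $r\in\NN$, the compositum $kL^{p^r}$ has finite degree over $k$.
\end{enumerate}
\end{Theorem}

Condition (b) reduces to $[L:k]<\infty$ when $L$ is separable over $k$ (Corollary \ref{sep}), and when $k$ is finitely generated over a perfect field (Corollary \ref{fg}). It does not do so in general (Example \ref{example}).

In Section 2 we treat a series which is a simple root of a polynomial over $k[[x_1,\ldots,x_n]]$. This is the only substantial step, and it consists of one comparison of leading coefficients (Lemma \ref{simple}). In Section 3 we obtain the theorem by applying the lemma to a power $\sigma^{p^r}$. The argument is the same for every $n$, and it quotes no result about power series.

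We recall the earlier work. The proof in \cite{CK} uses embedded resolution of plane curve singularities twice in the case $n=1$, once for separable and once for purely inseparable coefficients, and then proceeds by induction on $n$. In characteristic zero the case $n=1$ is classical; see Lettenmeyer \cite{Le} and the references in \cite{CK}. Rond generalizes the characteristic zero statement in \cite[Proposition 7.6]{R1}. In \cite{R3} he cites Gilmer \cite[Theorem 2.4]{G} as an earlier source for the finiteness of $L$ in that characteristic. We have not been able to consult \cite{G}.

The method closest to ours is the Newton recursion which underlies Eisenstein's theorem. One truncates a simple root, expands its equation by Taylor's formula, solves for each later coefficient in terms of the preceding ones, and concludes by induction. Hickel and Matusinski \cite{HM} develop such a recursion in several variables in characteristic zero, using the graded lexicographic order. Rond \cite[proof of Theorem 2.2]{R2} carries it out for separable series in any characteristic. See also the related finiteness lemma of Adamczewski and Bell \cite{AB}. These papers have other aims, but the recursion can be adapted to prove Theorem \ref{intro}.

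From this method we take the monomial order, the comparison of initial terms, and the principle that a simple root is controlled by finitely many of its terms. The simplification is in how the root is split. We fix a suitable finite extension $F$ of $k$, and sort the terms of the root according to whether their coefficients belong to $F$. The Taylor expansion, the recursion and the induction are then all unnecessary.

Throughout, $k$ is a field of characteristic $p\ge 0$. As in \cite{CK}, $p^r$ is to be read as $1$ when $p=0$. We write $X=(x_1,\ldots,x_n)$ and $X^I=x_1^{i_1}\cdots x_n^{i_n}$ for $I=(i_1,\ldots,i_n)\in\NN^n$.

\section{Series which are simple roots}

Order the monomials $X^I$ by total degree, breaking ties lexicographically. This is a well ordering which is compatible with multiplication. For a nonzero $f\in\overline k[[X]]$, let $\lc(f)$ be the coefficient of the smallest monomial occurring in $f$, and let $\ord f$ be the total degree of that monomial. Then
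$$
\lc(fg)=\lc(f)\lc(g)
$$
for nonzero $f$ and $g$. Also, $\lc(f)$ is unchanged when terms of degree greater than $\ord f$ are added to $f$.

\begin{Lemma}\label{simple}
Suppose that $\tau\in\overline k[[X]]$ is a simple root of a polynomial $P(y)\in k[[X]][y]$. Then $\tau\in F[[X]]$ for some finite extension $F$ of $k$.
\end{Lemma}

\begin{proof}
Write $P(y)=(y-\tau)Q(y)$ with $Q\in\overline k[[X]][y]$, so that $Q(\tau)\ne0$. Let $c=\lc(Q(\tau))$ and $d=\ord Q(\tau)$. Let $F$ be the finite extension of $k$ generated by $c$ and the coefficients of the terms of $\tau$ of degree at most $d$. Write
$$
\tau=u+v,
$$
where $u$ is the sum of all terms of $\tau$ whose coefficients lie in $F$, and $v$ is the sum of the other terms.

Suppose that $v\ne0$. Then $\lc(v)\notin F$ and $\ord v>d$. Since $Q(u)-Q(\tau)$ is a multiple of $v$, the series $Q(u)$ is nonzero with $\lc(Q(u))=c$. Thus $P(u)=-v\,Q(u)$ has leading coefficient $-\lc(v)\,c$, which is not in $F$. This is impossible, because $P(u)\in F[[X]]$. Hence $\tau=u\in F[[X]]$.
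\end{proof}

The next example is essentially \cite[Example 2.3]{CK}. It is not used in the proof of the theorem.

\begin{Example}\label{example}
If $p>0$ and $[k:k^p]=\infty$, then Lemma \ref{simple} fails for multiple roots.
\end{Example}

\begin{proof}
Choose $t_1,t_2,\ldots\in k$ which are linearly independent over $k^p$, and let $\tau=\sum_{i\ge1}t_i^{1/p}x_1^i$. Then $\tau$ is a root of $y^p-\sum_{i\ge 1} t_ix_1^{ip}$, while its coefficients $t_i^{1/p}$ are linearly independent over $k$.
\end{proof}

\section{Series which are algebraic}

We now prove Theorem \ref{intro}, which we restate in multi-index notation.

\begin{Theorem}\label{main}
Suppose that $\sigma=\sum_{I\in\NN^n}\alpha_IX^I\in\overline k[[X]]$, and let $L=k(\{\alpha_I\})$. Then $\sigma$ is algebraic over $k((X))$ exactly when $[kL^{p^r}:k]<\infty$ for some $r\in\NN$.
\end{Theorem}

\begin{proof}
For every $r$ we have $\sigma^{p^r}=\sum_I\alpha_I^{p^r}X^{p^rI}$, so the coefficients of $\sigma^{p^r}$ generate the field $kL^{p^r}$ over $k$.

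First suppose that $M=kL^{p^r}$ is finite over $k$. A basis of $M$ over $k$ generates $M[[X]]$ as a $k[[X]]$-module. Hence $\sigma^{p^r}\in M[[X]]$ is integral over $k[[X]]$, and so is $\sigma$.

Now suppose that $\sigma$ is algebraic over $k((X))$. Among all pairs $(r,P)$ with $r\in\NN$, $0\ne P\in k[[X]][y]$ and $P(\sigma^{p^r})=0$, choose one for which $\deg P$ is least. If the derivative $P'$ were zero, we would have $p>0$ and $P(y)=P_1(y^p)$, and the pair $(r+1,P_1)$ would have smaller degree. So $P'\ne0$, and then $P'(\sigma^{p^r})\ne0$ by minimality. Thus $\sigma^{p^r}$ is a simple root of $P$. By Lemma \ref{simple}, $kL^{p^r}$ is contained in a finite extension of $k$.
\end{proof}

Corollaries 3.3 and 3.4 of \cite{CK} follow. We keep the notation of Theorem \ref{main}. In both statements $[L:k]<\infty$ is sufficient by the theorem with $r=0$, so only necessity requires proof.

\begin{Corollary}\label{fg}
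Suppose that $k$ is finitely generated over a perfect field, or more generally that $p=0$ or $[k:k^p]<\infty$. Then $\sigma$ is algebraic over $k((X))$ exactly when $[L:k]<\infty$.
\end{Corollary}

\begin{proof}
We may assume that $p>0$. If $k$ is generated by $m$ elements over a perfect field, then $[k:k^p]\le p^m$, so the last hypothesis includes the first. Choose $q=p^r$ with $[kL^q:k]<\infty$. The Frobenius map gives
$$
[L:k]=[L^q:k^q]\le[kL^q:k]\,[k:k^q]=[kL^q:k]\,[k:k^p]^r<\infty.
$$
\end{proof}

\begin{Corollary}\label{sep}
Suppose that the extension $L/k$ is separable. Then $\sigma$ is algebraic over $k((X))$ exactly when $[L:k]<\infty$.
\end{Corollary}

\begin{proof}
For every $r$, the field $L$ is both separable and purely inseparable over $kL^{p^r}$. Thus $L=kL^{p^r}$, and Theorem \ref{main} applies.
\end{proof}

\end{document}
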